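# Approximate diagonalization over compact spaces of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin stated that every unital homomorphism C(X) → Mₙ(C(Y)) is approximately diagonalizable if X is locally an absolute retract and dim Y ≤ 2. We show that the condition dim Y ≤ 2 is neither sufficient nor necessary. The conclusion holds for all such X and all n if and only if every finite covering of every closed subset of Y is trivial. As a consequence, over a compact metric space of any dimension, diagonalization to any given accuracy is possible after passing to a finite branched cover. We also find the complete obstruction for a single homomorphism when dim Y ≤ 3.

## 1. Introduction

Throughout, X is a nonempty compact metric space and Y is a compact Hausdorff space. Dimension means covering dimension, and cohomology is Čech (sheaf) cohomology.

A *homomorphism over Y* is a unital \*-homomorphism φ: C(X) → Γ(End E), where E is a Hermitian vector bundle of rank n over Y. For trivial E the target is Mₙ(C(Y)). Following Lin [L], we call φ *diagonal* if

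φ(f) = Σᵢ (f∘αᵢ) pᵢ

for continuous maps α₁,…,αₙ: Y → X and orthogonal projections p₁,…,pₙ of rank one at every point. We call φ *approximately diagonalizable* if it is a point-norm limit of diagonal homomorphisms.

Give Symⁿ X = Xⁿ/Sₙ the metric d([x],[x′]) = min_s maxᵢ d(xᵢ, x′_{s(i)}). The representation φ_y is a sum of n point evaluations. These points, its *eigenvalues*, define a map σ_φ: Y → Symⁿ X.

An *ε-labelling* of σ: Y → Symⁿ X is a continuous α: Y → Xⁿ with d([α(y)], σ(y)) < ε for all y. We call σ *labellable* if it has an ε-labelling for every ε > 0.

### Previous results

- Kadison [Ka] asked over which Y all normal matrices can be diagonalized. Grove and Pedersen [GP] solved this exact problem: Y must be sub-Stonean of dimension at most 2, and all finite coverings and line bundles over its closed subsets must be trivial.
- Choi and Elliott [CE] proved that self-adjoint matrices can be approximated by ones with simple spectrum when dim Y ≤ 2. Thomsen [T] classified self-adjoint matrices up to approximate unitary equivalence when also H²(Y;ℤ) = 0.
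- Xue [X] proved that all self-adjoint matrices are limits of unitary conjugates of diagonal matrices if and only if dim Y ≤ 2 and H²(Y;ℤ) = 0.
- Friedman and Park [FP] found the complete obstruction to unitary equivalence for normal matrices with simple spectrum over CW complexes.
- The most general positive statement I know is Lin's [L, Theorem 6.3]. It says that every φ: C(X) → Mₙ(C(Y)) is approximately diagonalizable if X is locally an absolute retract and Y is metric with dim Y ≤ 2. It is quoted in this form in [R].

**Lin's statement needs correction.** Take X = Y = 𝕋 and the unitary

$$u(z)=\begin{pmatrix}0&z\\1&0\end{pmatrix},$$

a type of matrix also used in [X]. Suppose ‖u − λ₁p₁ − λ₂p₂‖ < 1/3, with λᵢ ∈ C(𝕋) and pᵢ as above. Then λ₁(z) is within 1/3 of a square root of z, so |λ₁(z)² − z| < 7/9. This forces the function z to have even winding number, which is false.

The example also contradicts [L, Theorem 6.5 and Corollary 6.6]. The gap appears in [L, Lemma 4.5], where eigenvalue labels chosen on different edges need not agree at common vertices. We use no result of [L].

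### New results

A compact metric space that is locally an absolute retract is an ANR, so we work with ANRs. A *triod* is a union of three arcs meeting only in a common endpoint. Consider the condition

**(Cₙ)** every n-sheeted covering of every closed subset of Y is trivial.

**Theorem A.** *For a compact Hausdorff space Y of any dimension, finite or infinite, the following are equivalent.*

- *(a) Y satisfies (Cₙ) for all n.*
- *(b) For every compact metric ANR X, every homomorphism from C(X) over Y is approximately diagonalizable.*
- *(c) For some X containing a triod, all homomorphisms C(X) → Mₙ(C(Y)), n ≥ 1, are approximately diagonalizable.*
- *(d) Every normal matrix over C(Y) is a limit of matrices Σ λᵢpᵢ, with λᵢ ∈ C(Y) and pᵢ orthogonal projections of rank one.*
- *(e) Every monic polynomial over C(Y) is a coefficientwise limit of products of monic linear polynomials of the same total degree.*

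Taking X to be a polydisc in (b) approximately diagonalizes any finite commuting family of normal matrices simultaneously.

Condition (a) fails when Y contains a circle. Nevertheless, Theorem A yields a version of Lin's conclusion over every compact metric space. By a *finite branched cover* we mean a finite composite of orbit maps of finite group actions on compact metric spaces.

**Theorem B.**

*(i) Let Y be any compact metric space, X a compact metric ANR, and φ a homomorphism from C(X) over Y. For every finite F ⊂ C(X) and ε > 0, there are a finite branched cover π: Y′ → Y and a diagonal homomorphism ψ over Y′ with ‖φ(f)∘π − ψ(f)‖ < ε for all f ∈ F.*

*(ii) For each d = 0, 1, 2, …, ∞, some compact metric space of dimension d satisfies the conditions of Theorem A.*

Under Lin's own hypotheses we obtain a complete answer for each φ, and for each triple (X, Y, n).

**Theorem C.** *Let dim Y ≤ 2.*

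*(i) For arbitrary X, a homomorphism φ is approximately diagonalizable if and only if σ_φ is labellable.*

*(ii) Let X be an ANR and fix n. All homomorphisms C(X) → Mₙ(C(Y)) are approximately diagonalizable if and only if Y satisfies the condition in this table.*

| X | Condition on Y |
|---|---|
| a disjoint union of points and arcs | none |
| a circle | H¹(Y;ℤ) is n-divisible |
| disconnected, with a circle component and no triod | H¹(Y;ℤ) is n!-divisible |
| contains a triod | (Cₙ) |

In dimension three there is one further invariant. For t > 0, Section 7 constructs a sheaf Q_t whose stalk at y is the free abelian group on the clusters of σ_φ(y) at scale t. It also constructs classes c_t(ψ,φ) ∈ H²(Y;Q_t), defined whenever σ_ψ is within t/2 of σ_φ. A (t/2)-labelling α of σ_φ gives a homomorphism D_α(f) = diag(f∘αᵢ) and a map α⁎: H²(Y;ℤⁿ) → H²(Y;Q_t).

**Theorem D.** *Let dim Y ≤ 3 and let X be arbitrary.*

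*(i) Two homomorphisms φ and ψ are approximately unitarily equivalent if and only if σ_φ = σ_ψ and c_t(ψ,φ) = 0 for all t > 0.*

*(ii) φ is approximately diagonalizable if and only if, for every t > 0, there is a (t/2)-labelling α of σ_φ such that c_t(D_α,φ) lies in the image of α⁎.*

*Both statements fail in dimension four.*

Part (i) allows eigenvalue multiplicities to vary arbitrarily, unlike [FP].

The main step is (a) ⇒ (b) in Theorem A. Rather than extending ordered frames, which meets obstructions from dimension three on, we extend unordered frames. The space of unordered frames is rationally acyclic. We prove that under (a), maps into any rationally acyclic finite polyhedron extend from closed subsets.

## 2. Clusters and patching

The map [x] ↦ Σ δ_{xᵢ} embeds the compact space Symⁿ X in the dual of C(X) with its weak\* topology. It sends σ_φ(y) to Tr∘φ_y. Hence σ_φ is continuous, and ψ_k → φ implies σ_{ψ_k} → σ_φ uniformly. In particular,

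**(1)** if φ is approximately diagonalizable, then σ_φ is labellable.

Let ω_f be the modulus of continuity of f ∈ C(X). Suppose two representations ρ, ρ′ of C(X) respect the same orthogonal decomposition. Suppose also that, on each summand, the eigenvalues of both lie within δ of a single point of X. Comparing each with a scalar on that summand gives

**(2)** ‖ρ(f) − ρ′(f)‖ ≤ 2ω_f(δ).

Embed X isometrically in a Banach space V. If X is an ANR, fix a retraction r of a neighbourhood of X onto X. By compactness, ‖r(v) − v‖ → 0 as dist(v,X) → 0.

Fix a continuous σ: Y → Symⁿ X and t > 0. Join two points of σ(y) if their distance is less than t. The resulting components are the *t-clusters* of σ(y). For a cluster c, let m(c) be its size and b(c) ∈ V its barycentre, both counted with multiplicity. If σ = σ_φ, let E_c ⊂ E_y be the corresponding spectral subspace.

A t-cluster has diameter at most (n−1)t. For t < t′, it lies in a single t′-cluster.

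If v ∈ V and dist(v,σ(y)) < t/2, exactly one cluster is at distance less than t/2 from v. Call it [v]_y. If [v]_y = [v′]_y at one point y, the same holds nearby, because the equality is witnessed by finitely many strict inequalities. So the clusters form an étale space C_t → Y, with the maps y ↦ [v]_y as basic local sections.

**(3)** If α: Y → Vⁿ is continuous and d([α(y)],σ(y)) < t/2 for all y, then each y ↦ [αᵢ(y)]_y is a continuous section of C_t. Each cluster c at y is obtained from exactly m(c) indices i.

Indeed, [αᵢ(y)]_y = [αᵢ(y₀)]_y for y near y₀, and the count follows from the definition of the metric.

Let U_t be the open set of y for which no two points of σ(y) are at distance exactly t. Near a point of U_t, the graph defining the clusters does not change. Thus C_t is a finite covering over U_t, on which m is locally constant and b is continuous. The spaces E_c form a vector bundle over this covering, since their projections are locally of the form φ(h).

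Put M = n². Since σ(y) realizes fewer than M positive distances, for any 0 < t₁ < … < t_M the sets U_{t_j} cover Y. Shrinking this cover gives closed sets with

**(4)** Y = F₁ ∪ … ∪ F_M and F_j ⊂ U_{t_j}.

Write Y_j = F₁ ∪ … ∪ F_j and Y₀ = ∅.

A nonempty space K is an *absolute extensor for Y* if every map from a closed subset of Y to K extends to Y. Finite products of absolute extensors are absolute extensors.

**Lemma 1.** *Let Z → Y be a map and Z₁ ⊂ … ⊂ Z_M ⊂ Z. Suppose each Z_j is locally trivial over F_j, with fibres that are absolute extensors for Y. Then Z_M → Y has a section.*

*Proof.* Suppose we have a section over Y_{j−1} with values in Z_{j−1} ⊂ Z_j. Cover F_j by finitely many closed subsets over which Z_j is trivial, and extend the section over these one at a time. This gives a section of Z_j over Y_j. ∎

## 3. Coverings and labellings

**Lemma 2.** *If Y satisfies (Cₙ) and X is an ANR, then every continuous σ: Y → Symⁿ X is labellable.*

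*Proof.* Take τ > 0, put t_j = (5n)ʲτ, and choose a cover (4). We construct by induction a continuous α: Y_j → Vⁿ with d([α(y)],σ(y)) ≤ 2nt_j.

Suppose α is given on Y_{j−1}, and let A = Y_{j−1} ∩ F_j. The space

W = {(c,k) : c ∈ C_{t_j}|F_j, 1 ≤ k ≤ m(c)}

is an n-sheeted covering of F_j. Since 2nt_{j−1} < t_j/2, statement (3) gives an isomorphism of coverings θ: A × {1,…,n} → W|A. Explicitly, θ(y,i) = (c,k), where c = [αᵢ(y)]_y and i is the k-th index giving this cluster.

Define v on W|A by v(θ(y,i)) = αᵢ(y) − b(c). Then ‖v‖ ≤ t_j/2 + (n−1)t_j ≤ nt_j. By the Banach-valued Tietze theorem, v extends to W with the same bound. The point β(c,k) = b(c) + v(c,k) is within 2nt_j of every point of c.

Glue Y_{j−1} × {1,…,n} to W along θ. The result is an n-sheeted covering of Y_j, on which α and β define a single continuous map to V. This covering is trivial by (Cₙ). A trivialization gives the required map Y_j → Vⁿ, which need not extend the previous one.

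Finally, take j = M and τ small, and compose each coordinate with r. ∎

For the converse, let T ⊂ ℂ be the union of the segments from 0 to the three cube roots of unity.

**Lemma 3.** *If (Cₙ) fails, there are a normal a ∈ Mₙ(C(Y)) with spectrum in T and a closed A ⊂ Y over which the eigenvalues of a are distinct and form a nontrivial covering.*

*Proof.* Let W be a nontrivial n-sheeted covering of a closed subset. A trivialization over a compact set extends to a neighbourhood. So Zorn's lemma gives a minimal closed set A over which W is nontrivial.

The set A has at least two points, so A = A₁ ∪ A₂ for proper closed subsets A₁, A₂. Trivialize W over each. Then A₁ ∩ A₂ is a disjoint union of closed sets D_s, s ∈ Sₙ, where over D_s sheet i of A₁ is glued to sheet s(i) of A₂.

The space of ordered n-tuples of distinct points of T is path connected. Indeed, one can push all the points into one leg and then reorder them, using the three legs as stacks. Fix such a tuple x.

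For each s, move the entries of diag(x) through distinct points of T, carrying xᵢ to x_{s(i)}. Then return to diag(x) by conjugating with a path of unitaries. These loops define a normal matrix function a₀ on a wedge Γ of circles indexed by Sₙ. Its eigenvalues are distinct and have monodromy s around circle s.

Choose continuous τ_s: A₁ → [0,1] with disjoint supports and τ_s = 1 on D_s. Parametrize each circle of Γ by [0,1]. Define g: A → Γ by sending y ∈ A₁ with τ_s(y) > 0 to the point τ_s(y) of circle s, and all other points to the base point. Then g is continuous and is constant on A₂. The eigenvalue covering of a₀∘g has the same gluing data as W|A.

Extend g to an open neighbourhood O of A. Choose χ: Y → [0,1] supported in O with χ = 1 on A. Put a = χ·(a₀∘g), extended by zero. ∎

The spectrum of this a is not labellable in any metric space in which T is embedded. Otherwise, over A, replacing each coordinate of a sufficiently accurate labelling by the nearest eigenvalue would trivialize the covering.

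## 4. An extension theorem

Let B be a connected finite polyhedron with the rational homology of a point, and fix b₀ ∈ B. We write unordered tuples additively.

**Lemma 4.** *For some N ≥ 1, the map B → Sym^N B, x ↦ Nx, is homotopic to the constant map Nb₀.*

*Proof.* The homotopy classes of maps B → Sym^k B, for all k ≥ 0, form a commutative monoid under addition. Let ι and e be the classes of the identity of B and of the constant map b₀. We must show Nι = Ne. We do not assume cancellation in this monoid.

By the Dold–Thom theorem [DT], the infinite symmetric product SP^∞(B,b₀) is a connected CW commutative monoid with homotopy groups H̃_k(B;ℤ). These groups are finite. Hence [B, SP^∞B] is a finite group, and x ↦ mx is null-homotopic in SP^∞B for some m ≥ 1.

The homotopy has compact image, so it lies in a finite symmetric product. Thus mι + qe = me + qe for some q. Increase q to a positive multiple of m and apply this relation q/m times. With I = qι and O = qe, we obtain

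**(5)** I + O = 2O.

To remove the extra base points we use Whitehead's description of Lusternik–Schnirelmann category. Cover B by closed simplices B₁,…,B_ℓ. By the homotopy extension property, there are maps hᵢ: B → B homotopic to the identity with hᵢ(Bᵢ) = {b₀}.

Every tuple Σ hᵢ(x) contains b₀. Adding b₀ embeds Sym^{ℓ−1}B in Sym^ℓ B, so Σ hᵢ = g + b₀ for a continuous g. With G = q[g], this gives ℓI = G + O. Using (5) repeatedly,

(ℓ+1)I = G + O + I = G + 2O = ℓI + O = (ℓ+1)O.

Take N = (ℓ+1)q. ∎

**Proposition 5.** *If Y satisfies (Cₙ) for all n, then B is an absolute extensor for Y.*

*Proof.* Let A ⊂ Y be closed and f: A → B. Extend f to an open neighbourhood of A, and choose χ: Y → [0,1] supported in that neighbourhood with χ = 1 on A.

Lemma 4 gives H: B × [0,1] → Sym^N B with H(x,0) = Nb₀ and H(x,1) = Nx. Put σ(y) = H(f(y),χ(y)), extended by Nb₀. Then σ = Nf on A.

By Lemma 2, σ has an ε-labelling α for every ε > 0. Its first coordinate α₁: Y → B is within ε of f on A. View B in a Euclidean space, and extend (f − α₁)|A to a map v on Y with ‖v‖ ≤ ε. For small ε, composing α₁ + v with a neighbourhood retraction onto B gives an extension of f|A. ∎

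For comparison, Dydak and Levin [DL] proved that ℝP² is an absolute extensor for finite-dimensional metric spaces of mod 2 cohomological dimension at most one. Proposition 5 has a stronger hypothesis on coverings, but it treats every B and needs no dimension bound.

Let Fl_k = U(k)/𝕋^k be the manifold of *ordered frames*, that is, k-tuples of mutually orthogonal lines in ℂ^k. The group S_k acts freely on it. The quotient B_k is the closed connected manifold of *unordered frames*.

The rational cohomology of Fl_k lies in even degrees and has total dimension k!. The rational cohomology of B_k is the invariant part, so it also lies in even degrees. The Euler characteristic of B_k is k!/k! = 1. Therefore **B_k has the rational homology of a point**, and Proposition 5 applies to it.

## 5. Proofs of Theorems A and B

### Theorem A

**(a) ⇒ (b).** Let φ be given and t > 0. Choose 0 < t₁ < … < t_M = t and a cover (4) for σ_φ.

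Let Z → Y be the bundle of unordered frames of E. Let Z_j consist of those frames in which every line lies in E_c for some t_j-cluster c. Then Z₁ ⊂ … ⊂ Z_M. Over F_j, the space Z_j is locally trivial with fibres ∏_c B_{m(c)}.

By Proposition 5 and Lemma 1, Z_M has a section. The lines of this section form an n-sheeted covering of Y, which is trivial by (a). We obtain continuous orthogonal rank-one projections p₁,…,pₙ such that the range of each pᵢ(y) lies in the spectral subspace of a single t-cluster.

Let e_y(x) be the spectral projection of φ_y at x ∈ X, and set

α′ᵢ(y) = Σ_x Tr(pᵢ(y)e_y(x)) x ∈ V.

This map is continuous. Indeed, the inclusion X → V is a uniform limit of finite sums Σ h_k v_k with h_k ∈ C(X) and v_k ∈ V. Hence α′ᵢ is a uniform limit of the continuous maps Σ Tr(pᵢφ(h_k)) v_k.

If the range of pᵢ(y) lies in E_c, then α′ᵢ(y) lies in the convex hull of c. So for small t the map αᵢ = r∘α′ᵢ is defined, and αᵢ(y) is within δ(t) of every point of c. Here δ(t) ≥ nt can be chosen independently of y and i, with δ(t) → 0 as t → 0. By (2),

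‖φ(f) − Σ (f∘αᵢ)pᵢ‖ ≤ 2ω_f(δ(t)).

Letting t → 0 proves (b).

**(b) ⇒ (c), (d).** Take X to be a triod, or a disc containing the spectrum of the matrix.

**(a) ⇒ (e).** Taking roots identifies monic polynomials of degree n homeomorphically with Symⁿ ℂ. Apply Lemma 2 to a disc containing all the roots.

**(c), (d), (e) each imply (a).** If (a) fails, take the matrix a of Lemma 3. Its spectrum is not labellable in ℂ, so a violates (d) and its characteristic polynomial violates (e). For any embedding j: T → X, the homomorphism f ↦ (f∘j)(a) is not approximately diagonalizable, by (1). So (c) fails. ∎

Theorem A also settles the approximate form of Kadison's question in its original, unitary sense.

**Corollary 6.** *Every normal matrix over C(Y) is a limit of unitary conjugates of diagonal matrices if and only if Y satisfies (a) and H²(Y;ℤ) = 0.*

*Proof.* If H²(Y;ℤ) = 0, the line bundles in (d) are trivial, which proves sufficiency. Conversely, (a) follows from Theorem A, and H²(Y;ℤ) = 0 follows from Xue's theorem quoted in Section 1. ∎

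### Theorem B

We use Cole's method of adjoining roots. Such constructions were used in [BDKK] and [Kw] to produce root-closed and algebraically closed algebras C(Y) with Y of large dimension.

For a compact metric space Z and a monic polynomial P of degree m over C(Z), put

Z_P = {(z,λ) ∈ Z × ℂ^m : P_z(w) = ∏ᵢ (w − λᵢ)}.

This is a compact metric space over which P splits, and Z_P/S_m = Z.

Starting from Z⁰ = Y, form a tower in which each Z^{k+1} is (Z^k)_P for some P. At each stage choose a countable set of monic polynomials over C(Z^k) that is dense in each degree. By a diagonal enumeration, arrange that each chosen polynomial splits at some later stage.

Let Z^∞ be the inverse limit. It maps onto every Z^k, and ⋃ C(Z^k) is dense in C(Z^∞). Hence Z^∞ satisfies (e), and therefore (b).

**(i)** Realize E inside a trivial bundle. By (b), the pullback of φ to Z^∞ is within ε/2, on F, of a diagonal homomorphism with data (αᵢ,pᵢ).

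By density, each αᵢ is a uniform limit of V-valued maps defined on the spaces Z^k. Composing with r makes these maps X-valued. Likewise, Σ i·pᵢ is a limit of self-adjoint endomorphisms of the pullbacks of E to the Z^k. Their spectral projections near 1,…,n have rank one and approximate the pᵢ.

For large k this gives a diagonal ψ over Z^k satisfying the estimate on Z^∞. Since Z^∞ → Z^k is onto, the estimate holds on Y′ = Z^k.

**(ii)** The maps Z^{k+1} → Z^k have finite fibres, so Hurewicz's theorem gives dim Z^{k+1} ≤ dim Z^k. Thus dim Z^∞ ≤ dim Y.

An orbit map of a finite group is injective on rational Čech cohomology [B, Theorem III.7.2]. By continuity of Čech cohomology, H\*(Y;ℚ) injects into H\*(Z^∞;ℚ). So Y = S^d gives dim Z^∞ = d, and Y = 𝕋^ℕ gives dim Z^∞ = ∞. ∎

## 6. Proof of Theorem C

**(i)** Necessity is (1). For sufficiency, choose 0 < t₁ < … < t_M = t, a cover (4), and a (t₁/2)-labelling α of σ_φ.

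Let Z_j consist of the ordered frames (L₁,…,Lₙ) in the fibres E_y such that each Lᵢ lies in the spectral subspace of the t_j-cluster [αᵢ(y)]_y. These spaces increase with j. By (3), Z_j is locally trivial over F_j, with fibres ∏_c Fl_{m(c)}.

The fibres are simply connected compact manifolds, so they are absolute extensors for spaces of dimension at most two. Lemma 1 gives a section of Z_M. By (2), its projections satisfy

‖φ(f) − Σ (f∘αᵢ)pᵢ‖ ≤ 2ω_f(nt).

Let t → 0.

**(ii)** If X contains a triod, use (i) and Lemmas 2 and 3.

Otherwise, each of the finitely many components of X is a locally connected continuum containing no triod. It is classical that such a continuum is a point, an arc or a circle. The number of eigenvalues in each component is locally constant on Y. So we may label them one component at a time, on a finite clopen partition of Y. Eigenvalues in a point or an arc are labelled by putting them in order.

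Now let σ: Y → Sym^k 𝕋, and suppose H¹(Y;ℤ) is k-divisible. The product of the points of σ then has a continuous k-th root. Dividing by this root, we may assume the product is 1. Consider the simplex

{θ ∈ ℝ^k : θ₁ ≤ … ≤ θ_k ≤ θ₁ + 1, Σ θᵢ = 0},

the fundamental alcove of SU(k). The map θ ↦ [exp(2πiθ₁),…,exp(2πiθ_k)] is a homeomorphism from it onto the unordered tuples with product 1. Its inverse labels σ. This proves sufficiency in the first three rows.

For necessity, let v: Y → 𝕋. The companion matrix of w^k − v is unitary, and its eigenvalues are the k distinct k-th roots of v. A sufficiently accurate labelling gives a continuous k-th root of v. Taking k = n proves the second row.

If X has another component, take any k ≤ n and place the remaining n − k eigenvalues at a point of that component. This gives k-divisibility for all k ≤ n, which proves the third row. ∎

## 7. Dimension three

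### The invariant

Fix σ = σ_φ and t > 0. Let Q = Q_t be the sheaf of abelian groups freely generated by C_t. Let ℛ and 𝒯 be the sheaves of continuous real-valued and circle-valued functions. Since Q has free stalks, the exponential sequence

0 → Q → Q⊗ℛ → Q⊗𝒯 → 0

is exact. The middle sheaf is fine, so H¹(Y;Q⊗𝒯) ≅ H²(Y;Q). We identify these groups.

Call a homomorphism ψ, on any bundle of rank n, *near* if d(σ_ψ(y),σ(y)) < t/2 for all y.

Let ψ be near and let c be a cluster at y. Choose h ∈ C(X) equal to 1 near the eigenvalues x of ψ_y with [x]_y = c, and equal to 0 near its other eigenvalues. The germ P_c^ψ of ψ(h) at y does not depend on h. By (3), it is a germ of projections of rank m(c).

Each cluster at y continues to nearby points y′ along a local section of C_t, and several clusters may merge. An eigenvalue x′ of ψ_{y′} close to an eigenvalue x of ψ_y satisfies [x′]_{y′} = [x]_{y′}. Therefore:

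**(6)** For y′ near y and each cluster c′ at y′, the germ P_{c′}^ψ is the sum of the P_c^ψ over those c that continue to c′.

Let ψ and ψ′ be near. A unitary u between their bundles over an open set is *adapted* if uP_c^ψ = P_c^{ψ′}u as germs, for every cluster at every point of that set. By (6), if this holds at one point, it holds nearby. Since the ranks agree, adapted unitaries exist locally.

For an adapted unitary w from ψ to itself, put

Det w = Σ_c c ⊗ det(w restricted to the range of P_c^ψ).

By (6), this is a section of Q⊗𝒯. The map Det is a homomorphism of sheaves of groups. It is surjective on stalks and invariant under conjugation by adapted unitaries.

Choose adapted unitaries u_a from ψ to ψ′ on the members of an open cover, and define

c_t(ψ,ψ′) = [Det(u_a⁻¹u_b)] ∈ H¹(Y;Q⊗𝒯) = H²(Y;Q).

Other choices change the cocycle by a coboundary. The class vanishes for unitarily equivalent homomorphisms. Composing adapted unitaries gives

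**(7)** c_t(ψ,ψ″) = c_t(ψ,ψ′) + c_t(ψ′,ψ″).

**Lemma 7.** *If ψ_k → φ, then ψ_k is near and c_t(φ,ψ_k) = 0 for large k.*

*Proof.* Nearness follows from the uniform convergence of the spectra. Regard a tail of the sequence, with ψ_∞ = φ, as one homomorphism over Y × {k₀, k₀+1, …, ∞}. Near each point (y,∞) there is an adapted unitary from the constant family φ to this homomorphism, equal to 1 at that point.

By compactness, for large k we can therefore choose the u_a so close to 1 that w_{ab} = u_a⁻¹u_b satisfies ‖log w_{ab}‖ < 1/n. The cochain

Σ_c c ⊗ (2πi)⁻¹ Tr(P_c^φ log w_{ab})

lifts Det w_{ab} to Q⊗ℛ. Its coboundary lies in Q and has coefficients of absolute value less than 3/(2π) < 1. So the coboundary is zero, and the class in H²(Y;Q) vanishes. ∎

We use Michael's selection theorem [M, Theorem 1.2] in the following form. Let dim Y ≤ 3. Let Φ be a lower semicontinuous map from Y to the nonempty closed subsets of a complete metric space. If the values of Φ are 2-connected and form an equi-LC² family, then Φ has a continuous selection.

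**Lemma 8.** *Let dim Y ≤ 3, and let ψ, ψ′ be near with c_t(ψ,ψ′) = 0. Then there is a unitary u between their bundles such that ‖uψ(f)u⁻¹ − ψ′(f)‖ ≤ 2ω_f(nt) for all f.*

*Proof.* After refining the cover, Det(u_a⁻¹u_b) = s_b − s_a for sections s_a of Q⊗𝒯. After refining again, s_a = Det w_a with w_a adapted. Replacing u_a by u_a w_a⁻¹, we may assume Det(u_a⁻¹u_b) = 0.

Let G_y be the product, over the clusters c at y, of the special unitary groups of the ranges of P_c^ψ(y). Then Φ(y) = u_a(y)G_y does not depend on a. Embed both bundles in a trivial bundle, so that every Φ(y) is a compact subset of one matrix space.

The map Φ is lower semicontinuous. Indeed, any g ∈ G_y extends to an adapted w near y whose block determinants are identically 1. Then Det w = 0 near y, so u_a w is a local selection of Φ through u_a(y)g.

Each Φ(y) is isometric to one of the finitely many compact Lie groups ∏ SU(mᵢ) ⊂ Mₙ with Σ mᵢ = n. These groups are 2-connected, and the finiteness of the list makes the family equi-LC². Michael's theorem gives a continuous selection u.

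At every y, this u conjugates P_c^ψ(y) to P_c^{ψ′}(y). The eigenvalues of ψ_y and ψ′_y assigned to c lie within nt of any point of c. Now apply (2). ∎

### Proof of Theorem D

**(i)** Suppose unitary conjugates of ψ converge to φ. Then σ_ψ = σ_φ, and Lemma 7 and (7) give c_t(ψ,φ) = 0. The converse follows from Lemma 8 by letting t → 0.

**(ii)** By (3), a (t/2)-labelling α defines a sheaf map ℤⁿ → Q, sending the i-th basis vector to the section y ↦ [αᵢ(y)]_y. This map induces α⁎.

For Hermitian line bundles L = (L₁,…,Lₙ), let D_{α,L}(f) act on ⊕ Lᵢ as multiplication by f∘αᵢ on Lᵢ. Local trivializations of the Lᵢ give adapted unitaries from D_α to D_{α,L}. Hence, up to a fixed sign convention,

**(8)** c_t(D_α, D_{α,L}) = α⁎(c₁(L₁),…,c₁(Lₙ)),

where c₁(Lᵢ) is the first Chern class.

Suppose φ is approximately diagonalizable. By Lemma 7, there is a near diagonal homomorphism D_{α,L} with c_t(D_{α,L},φ) = 0. By (7) and (8), c_t(D_α,φ) lies in the image of α⁎.

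Conversely, suppose c_t(D_α,φ) lies in this image. Every class in H²(Y;ℤ) is the first Chern class of a line bundle. So (7) and (8) give L with c_t(D_{α,L},φ) = 0. By Lemma 8, some unitary conjugate of D_{α,L} acts on E and is within 2ω_f(nt) of φ on each f. This conjugate is diagonal. Let t → 0.

**Failure in dimension four.** Let Y = S⁴ = ℍP¹ and X = {0,1}. Let p ∈ M₄(C(Y)) be the projection onto the tautological bundle, which has complex rank two and nonzero second Chern class. Put

φ(f) = f(0)p + f(1)(1−p).

The spectrum has a constant exact labelling α. Each Q_t is a constant sheaf, so H²(Y;Q_t) = 0. Thus the condition in (ii) holds, and so does the condition in (i) for ψ = D_α.

However, all line bundles on S⁴ are trivial, and projections at distance less than 1 have isomorphic ranges. So φ is neither approximately diagonalizable nor approximately unitarily equivalent to D_α. ∎
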